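\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\let\O=\Omega
\let\e=\varepsilon
\let\mc=\mathcal
\def\A{\mathcal{A}}
\def\step#1{\medskip\noindent\emph{#1}\\}

\title{\bf Rational locking of blocked directions for bistable equations in periodic planar media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Keywords:} reaction-diffusion equations, blocking, oriented invasion, depinning, mode locking, domains with holes.\\
\textbf{MSC:} 35K57, 35B40, 35B27, 35J61

\begin{abstract}
We consider bistable equations without drift in an arbitrary smooth periodic domain of the plane, with a reaction term that increases with a parameter. Invasion may succeed in some directions and be blocked in others. We prove that, outside a closed set of parameters of Hausdorff dimension at most $11/12$, the blocked directions form finitely many closed arcs with rational endpoints, and that these arcs do not move when the parameter is perturbed. As a consequence, oriented invasion takes place in a cone with rational sides. No genericity or smallness of the medium is required, and no front is assumed to exist. The core of the proof is a Sard-type theorem for the depinning threshold, viewed as a function of the direction.
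\end{abstract}

\section{Introduction}

\subsection{Invasion and blocking, direction by direction}

The model problem of this paper is
\begin{equation}\label{model}
\partial_tu=\Delta u+u(1-u)(u-\theta)\ \text{ in }\O,\qquad \partial_\nu u=0\ \text{ on }\partial\O .
\end{equation}
In the whole space, the state $1$ invades in all directions as soon as $\theta<1/2$ \cite{AW}. An obstacle or a sudden widening can stop it \cite{BHM,BBC}. For periodic domains, Ducasse and Rossi \cite{DR} constructed examples of invasion, of blocking, and of \emph{oriented invasion}, in which the solution advances to the right but not to the left. This raises the question of what can happen in a general periodic domain:
\begin{itemize}
\item What does the set of blocked directions look like, and how does it depend on $\theta$?
\item Which region is invaded when some directions are blocked?
\end{itemize}

The theory of pulsating fronts \cite{BH,Ducrot,GR} and of spreading sets \cite{W,GHR} does not describe the set of directions in which the speed vanishes. Ding and Giletti \cite{DG} showed that the speeds in finitely many rational directions can be prescribed freely, subject to a common sign. One might therefore expect the blocked set to have little structure.

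What is known concerns the \emph{depinning threshold}, the value of the parameter at which a given direction opens. For a piecewise linear equation on the lattice $\Z^2$, Cahn, Mallet-Paret and Van Vleck \cite{CMV} computed it. They found it to be continuous at irrational directions and discontinuous at rational ones. For smooth lattice equations, such jumps are studied in \cite{HM}. Continuity at irrational directions was proved for Frenkel--Kontorova chains in \cite{WMWQ}, following Mather \cite{Mather}, and for a planar free boundary problem by Feldman \cite{Feldman}. See also \cite{FM} for pinning in balanced Allen--Cahn equations. Continuity and jump results do not exclude that the threshold also varies continuously between the jumps, sweeping out a set of positive measure. If it did, the blocked set could have irrational, moving endpoints, or infinitely many components, for a non-negligible set of parameters. We show that in the plane this never happens.

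\subsection{Statement of the main results}

Let $\O\subseteq\R^2$ be a smooth, connected, $\Z^2$-periodic open set; $\O=\R^2$ is allowed. We study
\begin{equation}\label{evol}
\begin{cases}
\partial_tu=\nabla\cdot(A(x)\nabla u)+f(x,u,\lambda),& t>0,\ x\in\O,\\
\nu\cdot A(x)\nabla u=0,& t>0,\ x\in\partial\O,
\end{cases}
\end{equation}
with $0\le u_0\le1$ and $\lambda$ in an open interval $I$. The data $A$ and $f$ are $C^\infty$ and periodic in $x$, the matrix $A$ is symmetric positive definite, and
\begin{equation}\label{hyp}
f=0\ \text{ and }\ \partial_sf<0\quad\text{for }s\in\{0,1\},\qquad \partial_\lambda f>0\quad\text{for }0<s<1 .
\end{equation}
Problem \eqref{model} corresponds to $\lambda=-\theta$. Intermediate stable states, which the geometry can create \cite{DR}, are allowed.

\begin{definition}
A datum is \emph{front-like in the direction} $e\in\mathbb S^1$ if it tends to $1$ as $x\cdot e\to-\infty$ and to $0$ as $x\cdot e\to+\infty$. The direction $e$ is \emph{free} if every solution with such a datum tends to $1$ locally uniformly as $t\to+\infty$. It is \emph{blocked} if each of these solutions satisfies $\sup\{u(t,x):t>0,\ x\cdot e\ge C\}<1$ for some $C$. We let $\mc B_\lambda$ denote the set of blocked directions.
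\end{definition}

A direction is \emph{rational} if it is parallel to a vector of $\Z^2$. A \emph{rational arc} is a closed arc with rational endpoints. It may be a single point or the whole circle.

\subsubsection{The blocked directions}

\begin{theorem}\label{th:main}
There is a relatively closed set $\mc N\subset I$ of Hausdorff dimension at most $11/12$ such that, for $\lambda\in I\setminus\mc N$:
\begin{enumerate}[$(i)$]
\item $\mc B_\lambda$ is a finite, possibly empty, union of rational arcs, and all other directions are free;
\item $\mc B_\lambda$ depends only on the connected component of $I\setminus\mc N$ containing $\lambda$.
\end{enumerate}
\end{theorem}

In particular, the conclusion holds on an open dense set of parameters of full measure. It is the structure that the stable directions of a planar monotone cellular automaton have by virtue of its finite range \cite{BSU}. It is also a counterpart of the full measure of rational rotation numbers for critical circle maps \cite{Sw}.

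The absence of drift is essential. Add a constant drift $q\cdot\nabla u$ to \eqref{model} in $\R^2$. The planar front in the direction $e$ then has speed $c_0(\theta)-q\cdot e$, where $c_0(\theta)$ is the speed without drift. The blocked set $\{q\cdot e\ge c_0(\theta)\}$ is an arc whose endpoints move continuously with $\theta$.

Theorem \ref{th:main} comes from the following description of the threshold.

\begin{theorem}\label{th:threshold}
There is a function $\lambda_c:\mathbb S^1\to\overline I$ such that $e$ is free for $\lambda>\lambda_c(e)$ and blocked for $\lambda<\lambda_c(e)$. It is continuous at irrational directions and has one-sided limits at rational ones. The closure of its range has Hausdorff dimension at most $11/12$.
\end{theorem}

The last assertion is the heart of the paper. It implies that every arc on which $\lambda_c$ is not constant contains a rational direction where $\lambda_c$ is discontinuous. In this sense the threshold changes only by jumping.

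\subsubsection{Oriented invasion}

Let $\theta_\lambda$ be the largest $s<1$ such that $f(x,s,\lambda)=0$ for some $x$, and set
\[
\mc K_\lambda:=\{\xi\in\R^2:\ \xi\cdot e\le0\ \text{ for all }e\in\mc B_\lambda\}.
\]
For $\lambda\notin\mc N$, this cone is a finite intersection of rational half-planes, or the whole plane.

\begin{theorem}\label{th:cone}
Let $\lambda\in I\setminus\mc N$, and let $u$ be a solution with compactly supported datum.
\begin{enumerate}[$(i)$]
\item There are $c,C>0$ such that $u(t,x)\le1-c$ for all $t>0$ whenever $\operatorname{dist}(x,\mc K_\lambda)\ge C$.
\item Assume that $\int_s^1f(x,\sigma,\lambda)\,d\sigma>0$ for all $x\in\overline\O$ and $s\in[0,1)$, as in \eqref{model} with $\theta<1/2$. For every $s_0\in(\theta_\lambda,1)$ there is $R_*$ with the following property. If $u_0>s_0$ in $\O\cap B_{R_*}$, then for every closed cone $\mc K'\subset\operatorname{int}\mc K_\lambda\cup\{0\}$ there is $c>0$ such that
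\[
\forall c'\in(0,c),\qquad \sup\{1-u(t,x):\ x\in\mc K',\ c't\le|x|\le ct\}\underset{t\to+\infty}{\longrightarrow}0 .
\]
\end{enumerate}
\end{theorem}

When $\mc K_\lambda$ is a half-line or a line, we obtain only the confinement $(i)$. We do not know whether the exponent $11/12$ is optimal, nor whether Theorem \ref{th:main} has an analogue in higher dimension.

Let us describe the method. At $\lambda=\lambda_c(e)$ there is a stable stationary front which is minimal in a suitable sense (Section \ref{sec:critical}). Two such fronts with different parameters cross essentially once, and cannot remain close along a long stretch (Section \ref{sec:compare}). Now consider the thin layer between a front and a nearby lattice translate of it. If the layer is very thin somewhere, the front has the largest parameter among its neighbours, up to a tiny error. If not, the layers of different fronts are mostly disjoint, and there is room for only a few of them. Section \ref{sec:count} turns this alternative into a count. Section \ref{sec:threshold} contains the elementary properties of $\lambda_c$, and the theorems are deduced in Section \ref{sec:proofs}.

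Several tools are borrowed. The shift by a constant is that of Fife and McLeod \cite{FML}. The ordering of lattice translates is the Birkhoff property of \cite{Moser,CL}. Proposition \ref{pro:arcs} uses cycle means, as in the theory of rotation sets \cite{Z}. Lemma \ref{lem:dead} is a De Giorgi iteration, and Proposition \ref{pro:cone} quantifies the Liouville argument of \cite{BCN}.

\section{The depinning threshold}\label{sec:threshold}

\subsection{Conventions}

We write $\A u:=-\nabla\cdot(A\nabla u)$. Subsets of the plane are tacitly intersected with $\overline\O$, and equations and differential inequalities come with the Neumann condition on $\partial\O$. The arguments are local in $\lambda$, so constants are uniform for $\lambda$ in a compact subinterval of $I$. The notation $X\lesssim Y$ means $X\le CY$.

Since $\O$ is connected and periodic, its complement is a disjoint union of discs, finitely many modulo $\Z^2$. After an isotopy of the torus, we may assume that they lie in $(\frac14,\frac34)^2+\Z^2$. This change of variables displaces points by a bounded amount, and preserves \eqref{hyp} and the form of the stationary equation. It multiplies $\partial_tu$ by a positive periodic function, which plays no role and is not written. The unit squares of the grid now meet $\O$ in connected sets, the \emph{cells}. \emph{Column} $n$ is the set $\{n\le x_1\le n+1\}$. Cut-offs and weights are taken constant on each square $[\frac14,\frac34]^2+k$ whenever they have to preserve the Neumann condition.

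Up to a quarter turn, a direction is a positive multiple of $(-\omega,1)$ with \emph{slope} $|\omega|\le1$. The corresponding \emph{height} is $h(x)=h_\omega(x):=x_2-\omega x_1$. For $k\in\Z^2$ we set $u_k:=u(\cdot-k)$, and we call $u$ \emph{$e$-monotone} if $u_k\ge u$ whenever $k\cdot e\ge0$.

Extend $f$ smoothly with $\partial_sf<0$ for $s\notin(0,1)$, and fix $a>0$ such that $\partial_sf\le-a$ within distance $2a$ of $s=0$ and $s=1$. There is $\kappa>0$ such that, for $s\in[0,1]$ and $0<\e\le1$,
\begin{equation}\label{shift}
f(x,s+\kappa\e,\lambda)+\kappa^2\e\le f(x,s,\lambda+\e),\qquad f(x,s,\lambda)+\kappa^2\e\le f(x,s-\kappa\e,\lambda+\e).
\end{equation}
Indeed, use $\partial_sf\le-a$ when $s$ is within $a$ of $0$ or $1$, and $\partial_\lambda f\ge c$ otherwise.

\begin{lemma}\label{lem:max}
Let $c^*$ be a smooth periodic function such that $\A-c^*$ has a positive periodic principal eigenvalue. There are $\gamma,C>0$ such that, if $z$ is bounded in an open set $G\subset\R^2$ and $\A z\le c^*z$ in $G\cap\{z>0\}$, then
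\[
\forall x\in G,\qquad z(x)\le C\sup_{y\in\partial G}e^{-\gamma|x-y|}z^+(y).
\]
\end{lemma}

\begin{proof}
Let $\varphi>0$ be the principal eigenfunction, and let $\psi$ be a weight with bounded derivatives such that $\psi(y)-|y-x|$ is bounded. For small $\gamma$, the function $\varphi e^{\gamma\psi}$ is a strict supersolution. The quotient $z/(\varphi e^{\gamma\psi})$ vanishes at infinity and has no positive maximum in $G$.
\end{proof}

\subsection{Barriers}

A \emph{barrier} for $(e,\lambda)$ is a bounded smooth function $v\ge0$ such that $v\ge1$ in a half-plane $\{x\cdot e\le c\}$, $\inf v<1$, and $\A v\ge f(x,v,\lambda)$ wherever $v\le1$. It is also a barrier for all smaller parameters. We define
\[
\lambda_c(e):=\sup\{\lambda\in I:\ \text{there is a barrier for }(e,\lambda)\},\qquad \sup\emptyset:=\inf I .
\]

Take a smooth nonincreasing function $\beta$, vanishing on $[0,\infty)$ and so large on $(-\infty,-1]$ that $f+\beta\,(1-s)\ge1-s$ there for $s\in[0,1]$. Given a smooth nonincreasing function $\Lambda$, consider
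\begin{equation}\label{aux}
\partial_tU+\A U=f(x,U,\Lambda(x\cdot e))+\beta(x\cdot e)(1-U),\qquad U(0,\cdot)=0 .
\end{equation}
By comparison, $U$ takes values in $[0,1]$, increases in time and is $e$-monotone. It converges to a steady state $V$ with uniformly bounded derivatives, and $V\to1$ as $x\cdot e\to-\infty$ by Lemma \ref{lem:max}. Suppose $\Lambda\equiv\lambda$. A translate of any barrier lies above $U$. Conversely, if $V\not\equiv1$, then $V+\kappa\e$ is a barrier for $\lambda-\e$ when $\e$ is small. Hence $V\equiv1$ for $\lambda>\lambda_c(e)$, and $V\not\equiv1$ for $\lambda<\lambda_c(e)$.

By Harnack's inequality for $1-V$, there is $\vartheta>0$ such that $V(k)\ge1-\vartheta$ at a lattice point forces $V\ge1-a$ in $B_{10}(k)$. If $V\not\equiv1$, then $V(k)<1-\vartheta$ for some $k$, by Lemma \ref{lem:max}. Choose such a $k$ with height less than the infimum plus one, and move it to the origin. Using Lemma \ref{lem:max} again, we find that the \emph{normalized} function satisfies
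\begin{equation}\label{normal}
V(0)\le1-\vartheta,\qquad 1-V\le Ce^{\gamma h}\ \text{ in }\{h\le0\}.
\end{equation}

\begin{proposition}\label{pro:dyn}
If $\lambda<\lambda_c(e)$, then $e$ is blocked. If $\lambda>\lambda_c(e)$, then every solution such that $\liminf_{x\cdot e\to-\infty}u_0>\theta_\lambda$ tends to $1$ locally uniformly.
\end{proposition}

\begin{proof}
In the first case, take $V$ normalized, with $\Lambda\equiv\lambda'\in(\lambda,\lambda_c(e))$. By $e$-monotonicity and Harnack's inequality, $V\le1-c$ in $\{h\ge0\}$. For small $\e$, a translate of $V+\kappa\e$ is a supersolution lying above a given front-like datum.

In the second case, take $U$ with $\Lambda\equiv\lambda-\e>\lambda_c(e)$. It tends to $1$ uniformly in $\{x\cdot e\le0\}$. So, by \eqref{shift}, $U-\kappa\e$ is a subsolution of \eqref{evol} from some time $T$ on, and $U(T,x)\to0$ as $x\cdot e\to+\infty$. Comparison with an ODE gives a time $t_0$ at which $u\ge1-\kappa\e$ in some half-plane $\{x\cdot e\le-C\}$. Thus $u(t_0,\cdot)$ lies above a translate of $U(T,\cdot)-\kappa\e$, and $\liminf_{t\to\infty}u\ge1-\kappa\e$ locally uniformly. Let $\e\to0$.
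\end{proof}

\subsection{Approximation by rational arcs}

\begin{proposition}\label{pro:arcs}
For $\lambda'<\lambda$ in $I$, there is a finite union $\mc P$ of rational arcs such that
\[
\{\lambda_c>\lambda\}\subset\mc P\subset\{\lambda_c\ge\lambda'\}.
\]
\end{proposition}

\begin{proof}
We may assume that $\e:=\lambda-\lambda'$ is small, and consider only the sector $|\omega|\le1$. Fix $\delta\ll\e$. We call $v$ an \emph{almost supersolution} if $0\le v\le1$ and $\A v\ge f(x,v,\lambda)-C\delta$.

\step{Step 1. Cutting the tails.}
Let $\lambda_c(e)>\lambda$, and take $V$ normalized, with $\Lambda\equiv\lambda$. The nonnegative functions $V_{(0,20-j)}-V_{(0,-20-j)}$, $j\in\Z$, have a bounded sum. So one of them, with $20\le j\le C(\delta)$, is as small as we wish in $L^1([-5,5]^2)$. By $e$-monotonicity and interpolation, the translates $V_{-k}$ with $|h(k)-j|\le20$ are then $\delta$-close to each other in $C^2([-5,5]^2)$. Periodizing one of them with a partition of unity, we get a periodic function which is $C\delta$-close to $V$ in $C^2(\{|h-j|\le10\})$. With cut-offs, replace $V$ by this function above that strip, and by $1$ at heights below $-C(\delta)$, using \eqref{normal}. The result $v^\omega$ is an almost supersolution, and $v^\omega\le1-\vartheta$ at the points $(n,\lfloor\omega n\rfloor+1)$.

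\step{Step 2. A finite graph.}
Consider the \emph{profiles} $v^\omega(\cdot+(n,\lfloor\omega n\rfloor))$ on the strip $\{|x_1|\le2\}$, for all these $\omega$ and all $n\in\Z$. They are bounded in $C^3$, equal to $1$ far below and periodic far above, uniformly. Hence they split into finitely many classes of $C^2$-diameter at most $\delta$. For each $(\omega,n)$, draw an edge of weight $\lfloor\omega(n+1)\rfloor-\lfloor\omega n\rfloor$ from the class of $(\omega,n)$ to that of $(\omega,n+1)$. To each strongly connected component containing a cycle, attach the interval between the smallest and the largest mean weight of its cycles. These intervals have rational endpoints. Let $\mc P$ be their union.

The path of a slope $\omega$ with $\lambda_c>\lambda$ eventually stays in one component and has mean weight $\omega$. Thus $\omega\in\mc P$.

Conversely, let $\omega'\in\mc P$. By concatenating closed walks, we find a bi-infinite path whose accumulated weights $y_n$ satisfy $\sup_n|y_n-\omega'n|<\infty$. Center a representative of the $n$-th class at $(n,y_n)$, and glue these functions with a partition of unity in $x_1$. Consecutive ones are $2\delta$-close on their common column, so we obtain an almost supersolution $v$. It equals $1$ in a half-plane of slope $\omega'$, and $\inf v\le1-\vartheta+C\delta$. By \eqref{shift}, $v+\kappa\e$ is a barrier for the parameter $\lambda'$.
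\end{proof}

\section{Critical fronts}\label{sec:critical}

This section attaches a steady state to each direction, and reduces the main estimate to families of such states with uniform properties.

A steady state $u$ with parameter $\lambda$ is \emph{stable} if
\[
Q_u(\xi):=\int_\O A\nabla\xi\cdot\nabla\xi-\partial_sf(x,u,\lambda)\,\xi^2\ge0
\]
for all compactly supported Lipschitz functions $\xi$ on $\overline\O$. A continuous function $v$ is a \emph{strict supersolution} in a set $O$ if, for some $\mu>0$, it is touched from above at each point of $O$ by a $C^2$ function $\psi$ with $\A\psi\ge f(x,\psi,\lambda)+\mu$ at that point. We call $u$ \emph{minimal} if the following holds: whenever $O\subset\overline\O$ is bounded and relatively open, and $v$ is a strict supersolution in $O$ with $v\ge u$ on the relative boundary of $O$, we have $v\ge u$ in $O$.

\begin{proposition}\label{pro:critical}
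If $\lambda:=\lambda_c(e)\in I$, there is a steady state $0\le u\le1$ with parameter $\lambda$ which is $e$-monotone, stable, minimal and satisfies \eqref{normal}. As $h\to+\infty$, it converges uniformly to a periodic stable steady state $P$, with $P\le u$ and $P<1$.
\end{proposition}

\begin{proof}
In \eqref{aux}, let $\Lambda$ decrease from $\lambda+1/n$ on $(-\infty,R]$ to $\lambda-1/n$ on $[R+1,\infty)$. Call $U^n,V^n$ the resulting functions. A barrier for $\lambda-1/n$, translated far enough, shows that $V^n\not\equiv1$. As $R\to\infty$, on bounded time intervals $U^n$ approaches the solution for $\Lambda\equiv\lambda+1/n$, which tends to $1$. So we can choose $R$ such that $V^n\ge1-\vartheta$ in $\{x\cdot e\le n\}$. Normalizing $V^n$ therefore sends the support of $\beta$ to infinity. A subsequence of the normalized functions converges in $C^2_{loc}$ to an $e$-monotone steady state $u$ satisfying \eqref{normal}. We translate $U^n$ along with $V^n$.

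Suppose that $V^n$ were unstable in a box, with principal eigenfunction $\varphi$. For small $\mu>0$, the function $V^n-\mu\varphi$ would be a positive supersolution in the box. It would stay above $U^n$ for all times, which is impossible. Hence $u$ is stable.

Let $v$ and $O$ be as in the definition of minimality. Since $f>0$ for $s<0$, the function $v$ has no negative minimum. For small $\mu'>0$ and large $n$, $v+\mu'$ is a strict supersolution of the equation of $U^n$ in $O$. It exceeds $U^n$ on the boundary of $O$ and at time $0$. There can be no first contact, so $v+\mu'\ge V^n$, and $v\ge u$ in the limit.

Finally, $u(x_1,x_2+j)$ decreases to a steady state $P$ as $j\to+\infty$. By $e$-monotonicity, $P$ is periodic and the convergence is uniform. Stability passes to the limit, and $P<1$ because $P(0)\le1-\vartheta$.
\end{proof}

We fix one such $u$ for each $e$ and call it a \emph{critical front}. The \emph{axis} of its translate $u_m$ is the line $\{h=h(m)\}$.

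\begin{lemma}\label{lem:sard}
Let $\mc D$ be the set of $\lambda$ for which some periodic steady state $0\le P\le1$ has periodic principal eigenvalue $0$. Then $\mc D$ has Hausdorff dimension $0$.
\end{lemma}

\begin{proof}
By \eqref{hyp}, such a state satisfies $0<P<1$. The kernel and the cokernel of the linearization are spanned by a function $\varphi>0$, and $\int\varphi\,\partial_\lambda f>0$. So the periodic steady states near $(P,\lambda)$ form a smooth curve, on which the degenerate states are critical points of $\lambda$. Countably many curves suffice, and the critical values of a $C^\infty$ function of one variable have dimension $0$.
\end{proof}

If $\lambda_c(e)\in I\setminus\mc D$, the limit $P$ has a positive principal eigenvalue. It lies on a smooth branch $P_\lambda$, which is nondecreasing because $(\A-\partial_sf)\,\partial_\lambda P_\lambda=\partial_\lambda f\ge0$. Countably many local branches cover all such states. Therefore, up to quarter turns, the critical fronts with irrational direction and parameter in $I\setminus\mc D$ split into countably many \emph{classes} $\mc E$ with the following properties.
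\begin{itemize}
\item The slopes lie in $(-1,1)$, the parameters lie in a compact interval $J$ with $|J|\le1$, and the limit states belong to one branch $(P_\lambda)_{\lambda\in J}$.
\item There are $a_1\in(0,a)$ and $c^*$ as in Lemma \ref{lem:max} such that $\partial_sf(x,s,\lambda)\le c^*(x)$ whenever $\lambda,\lambda'\in J$ and $|s-P_{\lambda'}(x)|\le a_1$. Moreover $\kappa|J|\le a_1/4$ and $\max P_\lambda+a_1<1$.
\item For some $W_0$, each front satisfies $u\le P_\lambda+a_1$ in $\{h\ge W_0\}$.
\end{itemize}
Let $\gamma$ be a rate in Lemma \ref{lem:max} valid for both $c^*$ and $-a$, and put $\eta:=\gamma/8$. All fronts of the class satisfy
\begin{equation}\label{tails}
0\le u-P_\lambda\le Ce^{-\gamma h},\qquad 0\le1-u\le Ce^{\gamma h}.
\end{equation}
The next two sections prove the following.

\begin{proposition}\label{pro:key}
The parameters of the fronts of a class form a set of Hausdorff dimension at most $11/12$.
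\end{proposition}

\section{Comparison of two critical fronts}\label{sec:compare}

From now on a class is fixed, and constants may depend on it. A \emph{couple} $(u,v)$ consists of
\begin{itemize}
\item a lattice translate $u$ of a front with parameter $\lambda$ and slope $\omega$;
\item a function $v=v_0+\kappa\e$, where $v_0$ is a lattice translate of a front with parameter $\lambda+\e>\lambda$ and slope $\omega'$.
\end{itemize}
Necessarily $\omega'\ne\omega$. By \eqref{shift}, $\A v\ge f(x,v,\lambda)+\kappa^2\e$. We set $w:=v-u$ and $D:=(u-v)^+$. An integer $n$ is a \emph{wall} of the couple if $v\ge u$ on the line $\{x_1=n\}$.

\subsection{Walls}

By \eqref{tails}, $w\ge\kappa\e/2$ far above the axis of $u$, and also far below the axis of $v$. In particular, $D$ has bounded support in each column. On the other hand, $w<0$ at points which are both far above the axis of $v$ and far below that of $u$. Since $u$ is minimal, $v\ge u$ between any two walls. Consequently,
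\begin{equation}\label{halfline}
\text{the walls are the integers in }\ [T,+\infty)\ \text{ if }\omega'>\omega,\quad\text{and in }\ (-\infty,T]\ \text{ if }\omega'<\omega,
\end{equation}
for some $T\in\Z$, and $v\ge u$ in the corresponding half-plane. We call $T$ the \emph{crossing point}.

Let $c(x)$ be the difference quotient of $f(x,\cdot,\lambda)$ between $v$ and $u$. Then $\A(u-v)\le c\,(u-v)-\kappa^2\e$. Thus $\A D\le CD$ weakly, and the supremum of $D$ on a cell is controlled by its integral over the adjacent cells. Testing the inequality with $\chi^2D$, where $\chi=\chi(x_1)$ has compact support, we get
\begin{equation}\label{cacc}
\int\big(A\nabla(\chi D)\cdot\nabla(\chi D)-c\,\chi^2D^2\big)+\kappa^2\e\int\chi^2D\le\int D^2A\nabla\chi\cdot\nabla\chi .
\end{equation}
This is where the absence of drift is used. A \emph{block} is a union of $r$ consecutive columns, with $r$ large.

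\begin{lemma}\label{lem:dead}
There is $c_0>0$ such that the following hold.
\begin{enumerate}[$(i)$]
\item If $D\le c_0\e$ in $\{|x_1-n|\le1\}$, then $n$ is a wall.
\item If the integral of $D$ over a block is at most $\delta$, and $\delta^3+\delta/r^3\le c_0\e$, then the block contains a wall.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Where $u>v$ in this strip, $\A(u-v)\le-\kappa^2\e/2$. Take a fixed cut-off $\psi(x_1)\ge0$ with $\psi(0)=0$ and $\psi(\pm1)=1$. If $c_0$ is small, $u-v-c_0\e\,\psi(x_1-n)$ has no positive maximum in the strip. So $u\le v$ on $\{x_1=n\}$.

$(ii)$ On $\{D>0\}$, the trapezoidal rule gives
\[
c=\tfrac12\partial_sf(x,u,\lambda)+\tfrac12\partial_sf(x,v_0,\lambda+\e)+O(D^2+\e).
\]
Both $u$ and $v_0$ are stable, so the first integral in \eqref{cacc} is at least $-C\int(D^3+\e D)\chi^2D$. Let $I_0$ be the block without its two end columns. There $D\lesssim\delta$, so this term is absorbed, and
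\begin{equation}\label{cacc2}
\e\int\chi^2D\lesssim\int D^2|\chi'|^2\qquad\text{for $\chi$ supported in }I_0 .
\end{equation}
Let $r_0\in(r/16,r/8]$ be a power of $2$, and $r_j:=2^{-j}r_0$. As long as $r_j\ge8$, obtain $I_{j+1}$ by removing $r_j$ columns from each end of $I_j$. Put $\delta_j:=\int_{I_j}D$. On each side, at least $r_j/4$ of the removed columns have the property that they and their two neighbours lie in $I_j$ and carry a mass $O(\delta_j/r_j)$. On each of them $\int D^2\lesssim(\delta_j/r_j)^2$. Let $\chi$ go from $0$ to $1$ by varying only on these columns, with $|\chi'|\lesssim1/r_j$. Then \eqref{cacc2} yields $\e\delta_{j+1}\lesssim\delta_j^2/r_j^3$.

The numbers $b_j:=\delta_j/(\e r_j^3)$ thus satisfy $b_{j+1}\le Cb_j^2$, and $b_0\lesssim c_0$. Hence $b_j\le b_0$ for all $j$. At the last step we get $D\lesssim c_0\e$ near the middle of the block. After decreasing the constant in $(ii)$, we can apply $(i)$.
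\end{proof}

\subsection{Couples without walls}

Where there is no wall, $u$ exceeds $v$ somewhere on each vertical grid line. We need to know that it does so \emph{on average}. The difficulty is that $\{u>v\}$ might pass around the places where $v>u$, through the infinite tails of the fronts. Planarity will exclude this.

Let $L$ be large and $\tau:=L^{-10}$. Fix a reference line $x_2=\omega_*x_1$, with $|\omega_*|<1$. We consider couples with $\e\ge L^{-3}$ whose two axes stay within vertical distance $5$ of this line for $|x_1|\le L$, and we call them \emph{aligned}.

Fix a large constant $W$, such that every front is within $a_1/4$ of its limits at vertical distance at least $W-20$ from its axis. It will be increased once in Step 2 below. Let $\mc C_n$ be the union of the cells of column $n$ which come within vertical distance $W+10$ of the reference line. Set
\[
m_n:=\int_{\mc C_n}D,\qquad m_n^*:=\tau+\sum_{j\in\Z}e^{-\eta|n-j|}m_j .
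\]
Apply Lemma \ref{lem:max} in the regions $\{|x_1|<L,\ \pm h_{\omega_*}>W\}$. The local supremum estimate controls $D$ on their inner boundaries, and \eqref{tails} controls it on the lateral ones. We obtain
\begin{equation}\label{Dstar}
D\lesssim e^{-\eta|h_{\omega_*}|}\,m_n^*\qquad\text{in column }n,\ \ |n|\le L/2 .
\end{equation}
The same estimate holds for the difference of two ordered translates of one front, if both axes are aligned.

Let $\ell\ge2/\eta$ be an integer to be chosen later, and put $B:=\lceil10\,\ell\log L\rceil$. Thus $e^{-\eta B}\le e^{-B/\ell}\le\tau$.

\begin{lemma}\label{lem:wall}
There are $\alpha_0,C_1>0$, independent of $\ell$, with the following property for large $L$. Let $(u,v)$ be aligned and $|n|\le B$. Assume that $|w|\le\alpha_0$ on $\mc C_j$ for $|j-n|\le3B$, and that
\[
b:=\min_{\mc C_{n-1}\cup\mc C_n\cup\mc C_{n+1}}w\ \ge\ C_1m_n^* .
\]
Then $n+B$ or $n-B$ is a wall.
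\end{lemma}

\begin{proof}
We may take $n=0$ and, by reflection, $\omega'>\omega$. Let $\Gamma^\pm$ be two infinite staircases made of grid edges, which follow within distance $2$ the lines at heights $\pm W$ over the axis of $v$. Let $\mc T^+$ be the region above $\Gamma^+$, and $\mc T^-$ the region below $\Gamma^-$. We describe the construction in $\mc T^+$; the one in $\mc T^-$ is identical. In this proof $h$ denotes the height over the line followed by $\Gamma^+$.

\step{Step 1. A correction in the tails.}
Define a Lipschitz function $g$ on $\Gamma^+$ as follows.
\begin{itemize}
\item For $-2B\le x_1\le0$, let $g=D$. Taper it to $0$ over the next column on the left, and let $g=0$ beyond.
\item On the horizontal edge over $(0,1)$, let $g$ be $-b$ times a fixed bump function with values in $[0,1]$.
\item For $x_1\ge1$, let $g=0$.
\end{itemize}
Then $|g|\le\alpha_0$, and $v+g\ge u$ for $-2B\le x_1\le2$. Let $Z$ solve
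\[
\A Z=f(x,v+Z,\lambda)-f(x,v,\lambda)\ \text{ in }\mc T^+,\qquad Z=g\ \text{ on }\Gamma^+ .
\]
It exists because, for small $\alpha_0$, multiples $\pm C\alpha_0\varphi$ of the eigenfunction of Lemma \ref{lem:max} are super- and subsolutions. By that lemma, $|Z|\lesssim\alpha_0e^{-\gamma\operatorname{dist}(x,\operatorname{supp}g)}$. The function $v+Z$ is a strict supersolution in $\mc T^+$, with the same margin $\kappa^2\e$ as $v$. Applying Lemma \ref{lem:max} to $u-v-Z$ in $\mc T^+\cap\{-2B<x_1<0\}$, we find
\begin{equation}\label{left}
v+Z\ge u-C\tau\qquad\text{on }\mc T^+\cap\{x_1=-B\}.
\end{equation}

\step{Step 2. For every large $R$, $Z$ is negative somewhere in $\mc S_R:=\{R\le h\le R+5\}$.}
Write the equation as $\mc LZ=0$, with $\mc L=\A-c_1$ and $c_1\le c^*$. The periodic function $c_\infty:=\partial_sf(x,P_{\lambda+\e}+\kappa\e,\lambda)\le c^*$ satisfies
\[
|c_1-c_\infty|\lesssim(e^{-\eta W}+\alpha_0)\,e^{-\eta h}.
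\]
For $t\in\R$, let $\Phi_t=e^{\eta x_1+th}\varphi_t$, with $\varphi_t>0$ periodic and of maximum $1$, solve $(\A-c_\infty)\Phi_t=\mu(t)\Phi_t$. The principal eigenvalue $\mu$ is concave (see \cite{BH}). It is at least a positive constant on $[0,2\eta]$, by the computation in Lemma \ref{lem:max}. It becomes negative before some uniform value of $t$, because the weak Harnack inequality limits the growth of positive supersolutions. Let $\rho>2\eta$ be its positive zero. By concavity, $\mu(\rho-\eta)\ge c$. If $W$ is large and $\alpha_0$ is small, we get in $\mc T^+$
\[
\mc L\Phi_0\ge c\,\Phi_0,\qquad \mc L\Phi_{\rho-\eta}\ge c\,\Phi_{\rho-\eta},\qquad |\mc L\Phi_\rho|\lesssim\Phi_{\rho-\eta}.
\]
Set $\Phi^\pm:=\Phi_\rho\pm C_2\Phi_{\rho-\eta}$, with $C_2$ large. Then $\mc L\Phi^+\ge0$ and $\mc L\Phi^-\le-\Phi_{\rho-\eta}$. Moreover $\Phi^-$ is negative near $\Gamma^+$ and positive above a fixed height.

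Decompose $Z=Z_1-Z_2$, where $Z_1,Z_2\ge0$ are the bounded solutions of $\mc LZ_i=0$ with boundary values $g^+$ and $g^-$. They decay like $e^{-\gamma|x|}$, which justifies the integrations below.

Test the equation of $Z_2$ with $\chi\max(\Phi^-,0)$, where $\chi$ drops from $1$ to $0$ across $\mc S_R$. The terms containing derivatives of $\chi$ are bounded by $C\int_{\mc S_R}Z_2\Phi_\rho$. Hence
\[
\int_{\mc S_R}Z_2\Phi_\rho\ \gtrsim\int_{\{\Phi^->0,\ h<R\}}Z_2\Phi_{\rho-\eta}\ \gtrsim\ b,
\]
where the last step follows from Harnack's inequality, starting near the bump.

Next, let $\Psi:=\min(\Phi^+,c'e^{\rho R}\Phi_0)$, with $c'$ so small that the second term is the minimum near $\mc S_R$. This is a weak supersolution. It satisfies $\mc L\Psi\gtrsim\Phi_\rho$ on $\mc S_R$, and it equals $\Phi^+$ near $\Gamma^+$ when $R$ is large. Test the equation of $Z_1$ with $\chi\Psi$, where now $\chi$ vanishes near $\Gamma^+$ and equals $1$ at distance at least $1/4$ from it. If $G_j$ is the maximum of $g^+$ in column $j$, Lemma \ref{lem:max} gives
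\[
\int_{\mc S_R}Z_1\Phi_\rho\ \lesssim\int_{\operatorname{supp}\nabla\chi}Z_1e^{\eta x_1}\ \lesssim\ \sum_{j\le0}e^{\eta j}G_j\ \lesssim\ m_0^* .
\]
Here we used $G_j\lesssim m_{j-1}+m_j+m_{j+1}$. All constants are independent of $R$. If $C_1$ is large, then $\int_{\mc S_R}Z\Phi_\rho<0$, as claimed.

\step{Step 3. Conclusion.}
Take $R$ so large that $\min(v,v+Z)\ge u$ in $\{h\ge R-3,\ x_1\ge-B\}$, and that $e^{-\gamma R}\le\tau$. This is possible because $\omega'>\omega$. By Lemma \ref{lem:max}, the component of $\{Z<0\}$ found in Step 2 reaches $\Gamma^+$, necessarily on the bump. So there is a simple arc in $\mc T^+$, going from the bump to infinity, along which $Z<0$ wherever $h<R-3$. As we are in the plane, this arc divides $\mc T^+$ into a left and a right part. In the right part, $Z\lesssim\tau$ by Lemma \ref{lem:max}.

For $x_1\ge-B$, let $\tilde v$ be the minimum of $u$ and of the function equal to
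\[
\begin{cases}
v+Z&\text{in the left parts of }\mc T^\pm,\\
\min(v,v+Z)&\text{in the right parts of }\mc T^\pm,\\
u&\text{between $\Gamma^-$ and $\Gamma^+$, for }x_1\le1/2,\\
v&\text{between $\Gamma^-$ and $\Gamma^+$, for }x_1>1/2 .
\end{cases}
\]
The function $\tilde v$ is continuous. It is a strict supersolution in $\{\tilde v<u\}$. Indeed, near a point of the arcs in this set it coincides with $v+Z$. A point of $\Gamma^\pm$ in this set has $x_1>2$, and there $v$ touches $\tilde v$ from above. All other points are clear.

We have $\tilde v\ge u-C\tau$ on $\{x_1=-B\}$, by \eqref{left}, and $\tilde v=u$ outside a bounded set. Since $\tau\ll\e$, the function $\tilde v+C\tau$ is still a strict supersolution where it is below $u$. The minimality of $u$ yields $\tilde v+C\tau\ge u$. Hence $D\lesssim\tau$ for $x_1\ge B-1$, where $|Z|\lesssim\tau$. By Lemma \ref{lem:dead}$(i)$, $B$ is a wall.
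\end{proof}

We measure the position of a front by the linear functional
\[
H(u):=\sum_{n\in\Z}e^{-|n|/\ell}\int_{\mc C_n}u .
\]

\begin{proposition}\label{pro:cone}
One can choose $\ell$ and $\alpha>0$ such that the following holds for large $L$. If an aligned couple has no wall in $[-2B,2B]$, and $|w|\le\alpha$ on $\mc C_n$ for $|n|\le5B$, then $H(v)\le H(u)+C\tau$.
\end{proposition}

\begin{proof}
Let $|n|\le B$ and $\alpha\le\alpha_0$. The function $w$ is a supersolution of a linear equation with bounded coefficients, and $w\ge-Cm_n^*$ near column $n$ by \eqref{Dstar}. By Lemma \ref{lem:wall}, the minimum of $w$ on $\mc C_{n-1}\cup\mc C_n\cup\mc C_{n+1}$ is less than $C_1m_n^*$. The weak Harnack inequality therefore gives
\begin{equation}\label{wplus}
\|w^+\|_{L^2(\mc C_n)}\lesssim m_n^* .
\end{equation}
We now gain a small factor. Fix a small $\varsigma>0$ and a large integer $N\le\ell$.

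If $|\{w>0\}\cap\mc C_n|\le\varsigma$, then \eqref{wplus} gives $\int_{\mc C_n}w^+\lesssim\sqrt\varsigma\,m_n^*$.

Suppose instead that $D$ vanishes on a subset of $\mc C_n$ of measure larger than $\varsigma$. Put $\bar m_n:=\ell^{-1}\sum_{|j-n|\le2\ell}m_j^*$. Choose $\chi$ equal to $1$ on the columns $|j-n|\le\ell$ and supported in the columns $|j-n|\le2\ell$. As in Lemma \ref{lem:dead}, let it vary only on columns where $m_j^*\lesssim\bar m_n$, with $|\chi'|\lesssim1/\ell$. On $\{D>0\}$ we have $c=\partial_sf(x,u,\lambda)+O(D)$, and $D\lesssim\alpha$ on the support of $\chi$. So \eqref{cacc} and \eqref{Dstar} give
\[
Q_u(\chi D)\lesssim(\ell^{-1}+\alpha\ell^2)\,\bar m_n^2 .
\]
Since $u$ is stable, its linearized equation has a positive solution $\phi$ in $\O$, and
\[
Q_u(\xi)=\int\phi^2A\nabla(\xi/\phi)\cdot\nabla(\xi/\phi).
\]
Apply Harnack's inequality to $\phi$, and Poincar\'e's inequality to $\chi D/\phi$, on the connected set $\bigcup_{|j-n|\le N}\mc C_j$. We obtain $\sum_{|j-n|\le N}m_j\le C_{\varsigma,N}\,Q_u(\chi D)^{1/2}$, and we insert this in \eqref{wplus}.

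In both cases,
\[
\int_{\mc C_n}w^+\lesssim\sqrt\varsigma\,m_n^*+\sum_{|j-n|>N}e^{-\eta|n-j|}m_j+C_{\varsigma,N}(\ell^{-1}+\alpha\ell^2)^{1/2}\,\bar m_n+\tau .
\]
Multiply by $e^{-|n|/\ell}$ and sum over $|n|\le B$. The indices $|n|>B$ contribute $O(\ell\tau)$ to $H(w^+)$. Since $1/\ell\le\eta/2$, we find
\[
H(w^+)\le C\Big(\sqrt\varsigma+e^{-\eta N/2}+C_{\varsigma,N}(\ell^{-1}+\alpha\ell^2)^{1/2}\Big)H(D)+O(\tau),
\]
with $C$ independent of $\varsigma,N,\ell,\alpha$. Choose these four numbers, in this order, so that the factor of $H(D)$ is at most $1$. Then $H(v)-H(u)=H(w^+)-H(D)\le O(\tau)$.
\end{proof}

\section{Counting the thresholds}\label{sec:count}

We now prove Proposition \ref{pro:key}. After splitting $J$ into finitely many intervals, which does not affect the constants, we may assume $\kappa|J|\le\alpha/4$. For a large power of two $L$, set
\[
r:=\lfloor L^{5/11}\rfloor,\qquad \e_0:=L^{-24/11}.
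\]
Let $\mc E_L$ consist of the fronts whose slope satisfies $|\omega-p/q|<q^{-2}$ for some reduced fraction with $L\le q<2L$. We fix one such fraction for each front. By Dirichlet's theorem, every front belongs to infinitely many $\mc E_L$. Our goal is the following bound.
\begin{equation}\label{goal}
\text{A subset of $\mc E_L$ with $\e_0$-separated parameters has at most $L^2(\log L)^C$ elements.}
\end{equation}
It implies that the parameters of $\mc E_L$ are covered by $L^2(\log L)^C$ intervals of length $2\e_0$. The series $\sum_LL^2(\log L)^C\e_0^s$ converges for $s>11/12$, so Proposition \ref{pro:key} follows.

\subsection{Layers}

When $m_1$ runs over $q$ consecutive integers and $m_2$ over $\Z$, the height $h_{p/q}(m)$ takes each value in $\Z/q$ exactly once. Also $|h_\omega(m)-h_{p/q}(m)|\le|m_1|/q^2$. This has two consequences.

First, for every interval of length $s$,
\begin{equation}\label{lattice}
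\text{at most $O(1+Ls)$ lattice points with $|m_1|\le10L$ have their height $h_\omega(m)$ in it.}
\end{equation}
Second, there are lattice vectors $k^+,k^-,k$, depending only on $p/q$, with
\[
q\le\pm k_1^\pm<2q,\qquad 0\le k_1<q,\qquad h_{p/q}(k^\pm)=4/q,\qquad h_{p/q}(k)=12/q .
\]
They satisfy $0<h_\omega(k^\pm)<h_\omega(k)<13/q$.

The \emph{layer} of a front $u\in\mc E_L$ is $d:=u_k-u\ge0$. The integral of $u_m$ over a fixed cell is a bounded nondecreasing function of $h_\omega(m)$. By \eqref{lattice}, the intervals $[h_\omega(m),h_\omega(m+k)]$ with $|m_1|\le10L$ have bounded overlap. Summing over cells, we get
\begin{equation}\label{mass}
\int_{\{|x_1|\le4L\}}d\lesssim1 .
\end{equation}

\begin{lemma}\label{lem:thick}
Let $u\in\mc E_L$. Suppose that another front of $\mc E_L$ has the same fraction $p/q$, and a parameter larger by $\e\ge\e_0$. Then the integral of $d$ over every block contained in $\{0\le x_1\le q\}$ is at least $\delta_0:=cL^{-9/11}$.
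\end{lemma}

\begin{proof}
Form the couple $(u,v)$, and assume first that $\omega'>\omega$. Since $h_{\omega'}(k^+)>0$, the integer $0$ is a wall of $(u,v_{jk^+})$ for large $j$, but not for large $-j$. So there is $m$ such that $0$ is a wall of $(u,v_m)$ but not of $(u,v_{m-k^+})$.

By \eqref{halfline}, the first fact gives $v_m\ge u$ for $x_1\ge0$. Hence $(u_k-v_m)^+\le d$ there. The second fact says that $k_1^+\ge q$ is not a wall of $(u_{k^+},v_m)$. By \eqref{halfline} and $u_k\ge u_{k^+}$, the couple $(u_k,v_m)$ has no wall in $[0,q]$. As $\delta_0^3+\delta_0/r^3\le c_0\e_0$ for small $c$, Lemma \ref{lem:dead}$(ii)$ gives the claim.

If $\omega'<\omega$, argue in the same way with $k^-$, starting from the integer $q$ instead of $0$.
\end{proof}

Take a set of fronts as in \eqref{goal}. For each fraction, remove the front with the largest parameter. This removes $O(L^2)$ fronts, and Lemma \ref{lem:thick} applies to all the others.

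For each remaining front, choose $\lfloor q/r\rfloor$ disjoint blocks in $\{0\le x_1\le q\}$. By \eqref{mass} and the local supremum estimate, $d$ exceeds $\alpha/4$ in only $O(1)$ columns of $\{|x_1|\le3L\}$. Discard the $O(1)$ blocks within distance $r$ of those columns. By \eqref{mass} again, half of the other blocks have mass $O(r/L)$. So there is a power of two $\delta$, with
\begin{equation}\label{range}
L^{-9/11}\lesssim\delta\lesssim L^{-6/11},
\end{equation}
such that at least $cL/(r\log L)$ blocks have mass $\int d\in[\delta,2\delta]$. We call them the \emph{good blocks}, and we call $\delta$ the \emph{type} of the front. There are $O(\log L)$ types.

\subsection{Packing the layers}

\begin{lemma}\label{lem:pack}
There are constants $C_3,C_4$ with the following property. Consider $K$ fronts of the same type $\delta$. Assume that their slopes lie in an interval of length $\sigma$ and that their parameters are $\e_1$-separated, where
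\[
\sigma:=\frac{\delta}{r^2(\log L)^{C_3}},\qquad \e_1:=C_4\Big(\delta^3+\frac\delta{r^3}\Big).
\]
Then $K\le(\log L)^C\,r/(L\delta)$.
\end{lemma}

\begin{proof}
By \eqref{range}, we have $L^{-2}\le\sigma\ll L^{-1}$ and $\e_1\gtrsim\e_0$. Denote the fronts by $u^i$, with parameters $\lambda_i$, slopes $\omega_i$, vectors $k^i$ and layers $d^i$. Use one of the slopes as $\omega_*$.

\step{Step 1. Sites, intervals and codes.}
A \emph{site} is a pair $s=(i,n)$ such that column $n$ belongs to a good block of $u^i$, and the integral $M_s$ of $d^i$ over this column is at least $L^{-2}$. The excluded columns carry at most $rL^{-2}\ll\delta$ per block. Let $m(s):=(n,\lfloor\omega_in\rfloor)$, and recenter the two sides of the layer:
\[
u^s:=u^i_{-m(s)},\qquad \bar u^s:=u^i_{-m(s)+k^i}.
\]
All these functions have their axes within vertical distance $5$ of the reference line for $|x_1|\le L$.

By \eqref{Dstar} for the layer, $H(\bar u^s)-H(u^s)\gtrsim M_s$. Hence we can choose an interval $I_s$ of length $cM_s$ inside
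\[
\big(H(u^s+\kappa\lambda_i),\ H(\bar u^s+\kappa\lambda_i)\big),
\]
at distance at least $cL^{-2}\gg\tau$ from both endpoints. All the $I_s$ lie in a fixed bounded interval. Their total length $Y$ satisfies
\begin{equation}\label{Y}
Y\ge KM,\qquad M:=\frac{c\,L\delta}{r\log L}.
\end{equation}

We next sort the sites into $N_0\le(\log L)^C$ groups, called \emph{codes}, so that $|u^s-u^{s'}|\le\alpha/4$ on $\bigcup_{|n|\le5B}\mc C_n$ whenever $s,s'$ have the same code. To do so, fix a sufficiently dense finite set of points $x$ in the unit cell, and a sufficiently dense finite set of levels $y\in[0,1]$. By monotonicity, each set $\{m\in\Z^2:u^s(x+m)>y\}$ is the trace of a half-plane. On the $O(B)$ relevant lattice points, half-planes have only $O(B^2)$ different traces. Let the code be the list of these traces. Since the fronts are uniformly Lipschitz, it has the required property.

\step{Step 2. Intervals with the same code are disjoint, unless the fronts cross nearby.}
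Let $s=(i,n)$ and $s'=(j,n')$ have the same code, with $\e:=\lambda_j-\lambda_i>0$. Write
\[
u:=u^s,\qquad \bar u:=\bar u^s,\qquad v:=u^{s'}+\kappa\e,\qquad \bar v:=\bar u^{s'}+\kappa\e .
\]
We say that $s$ and $s'$ \emph{cross} if one of the couples $(u,v)$, $(\bar u,v)$, $(u,\bar v)$ has its crossing point in $[-2r,2r]$. Suppose that they do not. Then, for each of the three couples, either all integers of $[-2r,2r]$ are walls or none is. The two recentered good blocks lie in $\{|x_1|\le r\}$.

If $(u,v)$ has walls there, then $(\bar u-v)^+\le\bar u-u$ on the good block of $s$. For large $C_4$, Lemma \ref{lem:dead}$(ii)$ provides a wall of $(\bar u,v)$. Thus $v\ge\bar u$ for $|x_1|\le2r$, and $H(\bar u)\le H(v)+C\tau$.

If $(u,v)$ has no wall there, then neither has $(u,\bar v)$. Otherwise we would have $(u-v)^+\le\bar v-v$ on the good block of $s'$, and Lemma \ref{lem:dead}$(ii)$ would give a wall of $(u,v)$. Moreover $|\bar v-u|\le\alpha$ on $\mc C_l$ for $|l|\le5B$, because the code, the layer and the shift each contribute at most $\alpha/4$. Proposition \ref{pro:cone} gives $H(\bar v)\le H(u)+C\tau$.

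In both cases $I_s\cap I_{s'}=\emptyset$.

\step{Step 3. Crossings are rare.}
Fix $i,j$ with $\lambda_i<\lambda_j$, and one of the three kinds of couples. By translation, the crossing point for $(s,s')$ has the form $T(g)-n$, where $g:=m(s)-m(s')$. Here $T(g)$ is the crossing point of $(u,v_g)$, for one fixed couple $(u,v)$ built from the fronts $i$ and $j$. A crossing requires $|g_1|\le2L$ and $T(g)\in[-L,3L]$.

Assume that $\omega_j>\omega_i$. Then $T(g)$ is a nonincreasing function of $h_{\omega_j}(g)$. Let $k^-$ be the vector attached to the front $i$. Since $u_{k^-}\ge u$, the crossing point of $(u_{k^-},v_g)$ is at least $T(g)$. This reads
\[
T(g-k^-)\ge T(g)-k_1^-\ge T(g)+L .
\]
Therefore the heights $h_{\omega_j}(g)$ of all admissible $g$ lie in an interval of length $5|h_{\omega_j}(k^-)|\lesssim L^{-1}+\sigma L$. By \eqref{lattice}, there are $O(\sigma L^2)$ admissible $g$. If $\omega_j<\omega_i$, the same follows from $T(g-k^+)\le T(g)-L$.

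For a given $g$, the site $s$ determines $s'$, and $n$ lies within $2r$ of $T(g)$. Only $O(1)$ good blocks are involved, so the corresponding $I_s$ have total length $O(\delta)$. Altogether,
\begin{equation}\label{crossing}
\sum_{s,s'\text{ cross}}|I_s\cap I_{s'}|\lesssim K^2\sigma L^2\delta .
\end{equation}

\step{Step 4. Conclusion.}
The intervals $I_s$ belonging to a single front have bounded overlap. This follows from \eqref{lattice}, since $H(u^i_m)$ is a nondecreasing function of $h_{\omega_i}(m)$. Apply the Cauchy--Schwarz inequality to the sums $\sum_s\mathbf 1_{I_s}$ over each code. Using Step 2 and \eqref{crossing}, we get
\[
\frac{Y^2}{N_0}\lesssim\sum_{s,s'\text{ with the same code}}|I_s\cap I_{s'}|\lesssim Y+K^2\sigma L^2\delta .
\]
For large $C_3$ we have $N_0\sigma L^2\delta\ll M^2$. By \eqref{Y}, the last term is then absorbed by the left-hand side. Hence $KM\le Y\lesssim N_0$.
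\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Consider the remaining fronts of a given type $\delta$. Divide their slopes among $O(1/\sigma)$ intervals of length $\sigma$. In each interval, the fronts split into $O(\e_1/\e_0)$ families with $\e_1$-separated parameters. By Lemma \ref{lem:pack}, the total number of fronts of type $\delta$ is at most
\[
(\log L)^C\,\frac{r^2}{\delta}\cdot\frac{\delta^3+\delta/r^3}{\e_0}\cdot\frac r{L\delta}
=\frac{(\log L)^C}{\e_0}\Big(\frac{r^3\delta}{L}+\frac1{L\delta}\Big).
\]
By \eqref{range}, both terms in the parenthesis are $O(L^{-2/11})$, and $L^{-2/11}/\e_0=L^2$. It remains to sum over the types and to add the $O(L^2)$ removed fronts.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The blocked directions}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
The first assertion is Proposition \ref{pro:dyn}. Suppose that $\lambda_c$ has no limit on one side of some direction $e$. Choose $\lambda'<\lambda$ strictly between the lower and the upper limit. The set $\mc P$ of Proposition \ref{pro:arcs} and its complement then both accumulate at $e$ from that side. This is impossible for a finite union of arcs. Likewise, an irrational direction is interior either to $\mc P$ or to its complement, which gives continuity there.

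Consequently, the closure of the range of $\lambda_c$ is the union of a countable set and of the values taken at irrational directions. Those which lie in $I$ belong either to $\mc D$ or to the parameter set of one of countably many classes. Lemma \ref{lem:sard} and Proposition \ref{pro:key} conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mc N$ be the intersection of $I$ with the closure of the range of $\lambda_c$. If $[\lambda',\lambda'']\subset I\setminus\mc N$ with $\lambda'<\lambda''$, then $\{\lambda_c>\lambda''\}=\{\lambda_c\ge\lambda'\}$. By Proposition \ref{pro:arcs}, this set is a finite union of rational arcs. For every $\lambda\in[\lambda',\lambda'']$, its elements are blocked and all other directions are free, by Proposition \ref{pro:dyn}.
\end{proof}

\subsection{The cone of invasion}

We return to the original coordinates. We use \cite[Proposition 2.5]{DR}, which states the following under the integral condition of Theorem \ref{th:cone}$(ii)$. For every compact set $K\subset\overline\O$ and all $s_1,s_2\in(\theta_\lambda,1)$, there is $R$ such that $u_0>s_1$ in $\O\cap B_R$ implies $\liminf_{t\to\infty}\min_Ku(t,\cdot)>s_2$.

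\begin{proof}[Proof of Theorem \ref{th:cone}]
\emph{Statement $(i)$.} The cone $\mc K_\lambda$ is the intersection of finitely many half-planes $\{x\cdot e_i\le0\}$ with $e_i\in\mc B_\lambda$. The datum lies below a front-like one in each direction $e_i$. So $u\le1-c$ outside a polygon $\bigcap_i\{x\cdot e_i\le C\}$, and this polygon lies within bounded distance of $\mc K_\lambda$.

\medskip\noindent
\emph{Statement $(ii)$.} Assume that $\mc K_\lambda$ has nonempty interior, for otherwise there is nothing to prove. Say that a set is \emph{occupied from time $t$} if $u>s_0$ on it at all later times. By the quoted result, comparison and periodicity, there are $R_0,T_0$ such that, for $k\in\Z^2$, the inequality $u(t,\cdot)>s_0$ in $B_{R_0}(k)$ makes $B_3(k)$ occupied from time $t+T_0$.

Let $\Xi$ be a compact set of unit vectors in $\operatorname{int}\mc K_\lambda$. The set $E$ of directions $e$ such that $e\cdot\xi\ge0$ for some $\xi\in\Xi$ is compact and disjoint from $\mc B_\lambda$. By Proposition \ref{pro:dyn}, the solution with datum $s_0\mathbf 1_{\{x\cdot e<-5\}}$ tends to $1$ for each $e\in E$. Continuous dependence and compactness then give $R_1,T_1$ with the following property. If $e\in E$ and
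\[
u(t,\cdot)\ge s_0\quad\text{in }\ B_{R_1}(k)\cap\{(x-k)\cdot e<-5\},
\]
then $B_3(k)$ is occupied from time $t+T_1$.

Let $R$ be large compared with $R_1^2$. Suppose that $B_R(y)$ is occupied from time $t$, and let $\xi\in\Xi$. For $x\in B_R(y+\xi)\setminus B_R(y)$, the direction $e$ of $x-y$ satisfies $e\cdot\xi>0$. The set displayed above, with $k$ a lattice point nearest to $x$, is contained in $B_R(y)$. Hence $B_R(y+\xi)$ is occupied from time $t+T_1$. By iteration, $B_R(y+j\xi)$ is occupied from time $t+jT_1$, for all $j\ge0$ and $\xi\in\Xi$.

Fix one arc $\Xi$ with nonempty interior. By the quoted result, there is $R_*$ such that the corresponding ball $B_R(0)$ is eventually occupied. Then a sector is occupied progressively, and it contains arbitrarily large balls. Starting from one of them, we can run the iteration for any other compact set $\Xi$. Take $\Xi$ to be a neighbourhood of $\mc K'\cap\mathbb S^1$, and $c<1/T_1$. For $x\in\mc K'$ with $c't\le|x|\le ct$, we then have $u>s_0$ on a space-time neighbourhood of $(t,x)$ whose size tends to infinity with $t$. Since $s_0>\theta_\lambda$, comparison with the ODE $\dot z=\min_xf(x,z,\lambda)$ shows that $u(t,x)\to1$, uniformly for such $x$.
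\end{proof}

\end{document}
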